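\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{assumption}{Assumption}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\cercle}{{\mathbb S}^1}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cQ}{{\mathcal Q}}
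\newcommand{\ii}{{\mathbf i}}
\newcommand{\e}{{\rm e}}
\newcommand{\md}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Existence of stable numerical boundary conditions\\ of arbitrary order for hyperbolic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a hyperbolic system in a half-space of any dimension, with a noncharacteristic boundary, and a prescribed finite difference scheme in the interior. We prove that the scheme can be completed by explicit, local, strongly stable numerical boundary conditions of any order of accuracy if and only if the continuous problem satisfies the Uniform Kreiss-Lopatinskii Condition. The evolution operator is then power bounded, and the scheme converges at its interior order with an unchanged time step. The result covers dissipative schemes for strictly hyperbolic systems, and smoothly symmetrizable schemes, possibly multistep and nondissipative, for systems with constant multiplicities. The physical boundary condition need not be dissipative. The proof rests on a localization principle: stable numerical boundary conditions can only be obstructed at the glancing frequencies. We also show that, if the interior scheme may be chosen, every $L^2$ well-posed noncharacteristic problem has stable approximations of every order.
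\end{abstract}
\bigskip

We write $\D$ for the open unit disk, $\cercle$ for its boundary, and $\T:=\R/2\pi\Z$. On sequences indexed by an integer $j$, the operators $1_+$ and $1_-$ are the multiplications by the indicator functions of $\{j\ge1\}$ and $\{j\le0\}$. The letters $C$ and $c$ stand for positive constants whose value may change. They never depend on the time index, on the frequency or on the data of the scheme.

\section{Introduction}

Near a boundary, a finite difference scheme usually needs more values than the differential problem supplies. The missing values come from numerical boundary conditions, and a poor choice destroys stability. The normal mode theory of \cite{kreiss68,gks}, extended to dissipative multidimensional schemes in \cite{michelson}, decides whether a \emph{given} choice is strongly stable: a discrete version of the Uniform Kreiss-Lopatinskii Condition must hold. Power boundedness of the evolution operator was later derived from strong stability, for several classes of schemes, in \cite{wu,CG,leray}. Following a conjecture of \cite{trefethen,KW}, Coulombel and Faye \cite{CF} proved that for dissipative scalar schemes on the half-line it even survives simple zeros of the Lopatinskii determinant on the unit circle; see also \cite{coeuret}. All these results are criteria. They leave open the question that comes first for the user of a scheme: \emph{is there a numerical boundary condition that is stable and as accurate as the scheme itself?}

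Positive answers are known mainly in two situations. If the system is symmetric and the physical boundary condition is dissipative, summation by parts operators reproduce the energy estimate for suitable semi-discrete schemes \cite{KS,SN}. In one space dimension, when the scheme decouples into scalar equations, one can prescribe the inflow unknowns and treat the outflow unknowns by extrapolation or by a one-sided scheme \cite{goldberg,GT}; for explicit one-step schemes this gives any order of accuracy \cite{CL,BNSTC}. Other high order procedures are tested case by case, often numerically \cite{VS,BLS}. Discrete transparent conditions \cite{transparent} are available for general schemes, but they are nonlocal and do not approximate a prescribed physical condition. In several dimensions, the well-posed problems of Kreiss \cite{kreiss70} form a much larger class than those accessible to the energy method \cite{BS}. We know of no published existence result for that class.

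We answer the question for constant coefficients in a half-space. The interior scheme and the time step are given and are not modified. Under the assumptions below, the only obstruction is a failure of the Uniform Kreiss-Lopatinskii Condition for the continuous problem. The boundary conditions that we construct are explicit and have a finite stencil, independent of the mesh size. They use a finite number of past time levels, including past ghost values. We do not estimate the size of this stencil, and we do not treat variable coefficients or characteristic boundaries.

\subsection{The framework}

Let $d\ge1$ and $x=(y,x_d)$. The continuous problem is
\begin{equation}\label{pde}
\partial_tU+\sum_{k=1}^dA_k\,\partial_kU=0\quad\text{for }x_d>0,\qquad B\,U|_{x_d=0}=g .
\end{equation}
The $A_k$ are real $N\times N$ matrices, $A(\xi):=\sum\xi_kA_k$ has real eigenvalues for $\xi\in\R^d$, and $A_d$ is invertible with $N_+$ positive eigenvalues. The real $N_+\times N$ matrix $B$ has rank $N_+$. For $\zeta=(\tau,\eta)\in\C\times\R^{d-1}$ and $a\in\C^N$, the system has the solutions
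\begin{equation}\label{expsol}
\e^{\tau t+\ii\eta\cdot y}\,\e^{x_dG(\zeta)}a,\qquad G(\zeta):=-A_d^{-1}\big(\tau I+\ii A(\eta,0)\big).
\end{equation}
If $\Re\tau>0$, the matrix $G(\zeta)$ has no imaginary eigenvalue and its stable subspace $\cE(\zeta)$ has dimension $N_+$. The Uniform Kreiss-Lopatinskii Condition of \cite{kreiss70} reads
\begin{equation}\label{KL}
|a|\le C\,|B\,a|\qquad\text{for }\Re\tau>0,\ a\in\cE(\zeta).
\end{equation}

The space step is $h$ and the time step is $\lambda h$, with $\lambda>0$ fixed. There are $L\ge N$ unknowns at each point $j=(j',j_d)\in\Z^d$, so that multistep schemes can be written with one time step:
\begin{equation}\label{scheme}
u_j^{n+1}=\sum_{\ell}Q_\ell\,u^n_{j+\ell}+F^n_j,\qquad u^0_j=f_j,\qquad j_d\ge1,\ n\ge0 .
\end{equation}
The sum is finite, the matrices $Q_\ell$ are real, and $-r\le\ell_d\le p$ with $r,p\ge1$. We are free to increase $p$ by adding zero coefficients. The amplification matrix is $Q(\xi):=\sum Q_\ell\,\e^{\ii\ell\cdot\xi}$, where $\xi=(\eta,\theta)\in\T^{d-1}\times\T$.

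The \emph{trace} of $u^n$ is $W^n_{j'}:=(u^n_{j',1-r},\dots,u^n_{j',p})\in\C^{L(r+p)}$. Its first $Lr$ components are the \emph{ghost} values. A numerical boundary condition is a relation
\begin{equation}\label{bc}
\sum_{\sigma=0}^s\ \sum_{|\ell'|\le s}\cB_{\sigma,\ell'}\,W^{n-\sigma}_{j'+\ell'}=b^n_{j'},\qquad n\ge0,
\end{equation}
with real $Lr\times L(r+p)$ matrices $\cB_{\sigma,\ell'}$. We set $W^n=0$ for $n<0$, since a nonzero history can be moved into $b^0,\dots,b^{s-1}$. The \emph{symbol} of \eqref{bc} is $\cB(z,\eta):=\sum\cB_{\sigma,\ell'}z^{-\sigma}\e^{\ii\ell'\cdot\eta}$. The condition is \emph{explicit} if the ghost block of $\cB(\infty,\eta)$ is the identity. In that case \eqref{bc} is a formula for the ghost values at time $n$.

\begin{definition}[Strong stability]\label{def:stab}
An explicit numerical boundary condition is strongly stable if all solutions to \eqref{scheme}, \eqref{bc} satisfy, for every $n_0$ and with $\ell^2$ norms in space,
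\begin{equation}\label{estimate}
\|u^{n_0}\|^2+\sum_{n\le n_0}\|W^n\|^2\le C\,\Big(\|f\|+\sum_{n<n_0}\|F^n\|\Big)^2+C\sum_{n\le n_0}\|b^n\|^2 .
\end{equation}
\end{definition}

This combines the two classical notions of stability. It shows that the evolution operator, which acts on $(u^n,W^{n-1},\dots,W^{n-s})$, is power bounded. Multiplying \eqref{estimate} by $(1-\e^{-2\gamma})\e^{-2\gamma n_0}$ and summing over $n_0$, one also obtains the weighted estimate of \cite{gks} for every $\gamma>0$.

\subsection{Assumptions and main results}

The first assumption concerns consistency, and the second one concerns stability in the absence of a boundary.

\begin{assumption}\label{hyp:1}
For $\xi\ne0$, the matrix $A(\xi)$ is diagonalizable and its eigenvalues have constant multiplicities. There are an integer $m\ge1$ and a polynomial $V(\xi)$ in $\ii\xi$, with real $L\times N$ coefficients, such that
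\begin{equation}\label{consistency}
Q(\xi)\,V(\xi)=V(\xi)\,\e^{-\ii\lambda A(\xi)}+O(|\xi|^{m+1}).
\end{equation}
The matrix $V_0:=V(0)$ is an isomorphism from $\C^N$ onto the generalized eigenspace of $Q(0)$ for the eigenvalue $1$.
\end{assumption}

Thus the scheme has order $m$, and $u^n_j$ approximates
\begin{equation}\label{samples}
\overline U{}^n_j:=\big(V(-\ii h\partial_x)U\big)(n\lambda h,jh).
\end{equation}
For an ordinary one-step scheme, $V=I$. For a multistep scheme, $V$ is a Taylor polynomial of the column $(I,\e^{\ii\lambda A(\xi)},\e^{2\ii\lambda A(\xi)},\dots)$.

\begin{assumption}\label{hyp:2}
The discrete boundary is noncharacteristic in the following weak sense:
\begin{equation}\label{NC}
\text{for every }(z,\eta)\in\cercle\times\T^{d-1},\ \text{there is }\theta\in\T\text{ with }\det\big(zI-Q(\eta,\theta)\big)\neq0 .
\end{equation}
Moreover, one of the following two conditions holds.
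\begin{itemize}
\item[{\rm(D)}] The eigenvalues of $A(\xi)$ are simple for $\xi\neq0$. All eigenvalues of $Q(\xi)$, $\xi\in\T^d$, lie in $\D$, except for the eigenvalue $1$ of $Q(0)$.
\item[{\rm(S)}] There is a positive definite Hermitian matrix $H(\xi)$, of class $C^\infty$ on $\T^d$, with $Q^*HQ\le H$.
\end{itemize}
\end{assumption}

Condition (D) implies \eqref{NC}. It is a qualitative form of the setting of \cite{michelson}, and the system need not be symmetrizable. Condition (S) requires no dissipation. For symmetric systems, it holds with $H=I$ for stable Runge-Kutta integrations of centered differences, and it holds for the leap-frog scheme under the strict CFL condition. It also holds for every stable scheme whose eigenvalues on $\cercle$ are simple, as one sees by local block diagonalization and a partition of unity. This includes all stable scalar multistep schemes. In one space dimension (S) is no restriction, by the following lemma, which is proved in Appendix \ref{app:A}.

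\begin{lemma}\label{lem:1d}
If $d=1$ and $\sup_{n,\theta}|Q(\theta)^n|<\infty$, then {\rm(S)} holds.
\end{lemma}

The frequencies $\omega=(z,\eta)$ vary in the compact set
$$
X:=\{z\in\C\cup\{\infty\},\ |z|\ge1\}\times\T^{d-1}.
$$
We write $X^\circ$ for the part where $|z|>1$, and $\partial X$ for the part where $|z|=1$. Near $\omega_0:=(1,0)$ we use the coordinates $\zeta=(\tau,\eta)$, with $z=\e^{\lambda\tau}$. A function on $X$ is called \emph{real} if changing $(z,\eta)$ into $(\bar z,-\eta)$ conjugates its value. We let $\cA$ be the Banach algebra of real continuous functions on $X$ that are holomorphic in $z$ on $X^\circ$, and we keep this notation for matrix valued functions. A \emph{polynomial symbol} is a polynomial in $z^{-1}$ and the $\e^{\pm\ii\eta_k}$ with real coefficients.

Apply \eqref{samples}, with $h=1$, to the solution \eqref{expsol}. The trace at $n=0$, $j'=0$ is of the form $\Lambda(\zeta)a$, where $\Lambda$ is analytic in $(\tau,\ii\eta)$ with real coefficients. In particular $\Lambda_0:=\Lambda(0)$ maps $a$ to $(V_0a,\dots,V_0a)$.

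\begin{definition}[Accuracy]\label{def:acc}
The condition \eqref{bc} is accurate of order $k\ge1$ if there is a polynomial symbol $\Gamma$ such that $\cB\,\Lambda=\Gamma\,B+O(|\zeta|^k)$ near $\omega_0$.
\end{definition}

In practice, $b^n$ is obtained by applying the difference operator with symbol $\Gamma$ to the samples of $g$. The truncation error in \eqref{bc} is then $O(h^k)$. We can now state the existence theorem.

\begin{theorem}\label{thm1}
Under Assumptions \ref{hyp:1} and \ref{hyp:2}, the following are equivalent.
\begin{itemize}
\item[{\rm(i)}] The continuous problem satisfies the Uniform Kreiss-Lopatinskii Condition \eqref{KL}.
\item[{\rm(ii)}] The scheme \eqref{scheme} has an explicit, strongly stable numerical boundary condition that is accurate of order $1$.
\item[{\rm(iii)}] For every $k\ge1$, it has an explicit, strongly stable numerical boundary condition that is accurate of order $k$.
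\end{itemize}
\end{theorem}

The content of the theorem is (i) $\Rightarrow$ (iii). The implication (ii) $\Rightarrow$ (i) is short, and related necessary conditions appear in \cite{burns,tadmor}. As in \cite{gustafsson}, the choice $k=m$ preserves the order of the scheme.

\begin{corollary}\label{cor1}
Use the boundary condition of {\rm(iii)} with $k=m$. Let $U$ be a smooth, compactly supported solution to \eqref{pde} for $0\le t\le T$, extended smoothly to $x_d<0$. Start the scheme, with $F=0$, from $u^n=\overline U{}^n$ for $n\le s$. Then $h^{d/2}\|u^n-\overline U{}^n\|=O(h^m)$, uniformly for $n\lambda h\le T$.
\end{corollary}

We next describe the main step of the proof. After a Fourier transform in $j'$, the scheme acts by a convolution $\cQ_\eta$ in the normal index, which we then denote by $j$. For $\omega\in X^\circ$, consider the $\ell^2$ solutions $(u_j)_{j\ge1-r}$ to
\begin{equation}\label{resolvent}
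\big((I-z^{-1}\cQ_\eta)\,u\big)_j=F_j,\qquad j\ge1 .
\end{equation}
The \emph{stable subspace} $\E(\omega)$ is the set of their traces when $F=0$. The discrete counterpart of \eqref{KL} is
\begin{equation}\label{DKL}
|W|\le C\,|\cB(\omega)\,W|\qquad\text{for }\omega\in X^\circ,\ W\in\E(\omega).
\end{equation}
Let $\Delta(\omega,\kappa)$ be the Laurent polynomial in $\kappa$ such that $\Delta(\omega,\e^{\ii\theta})=\det(I-z^{-1}Q(\eta,\theta))$.

\begin{lemma}[The glancing set]\label{lem:projector}
Assume only \eqref{NC} and that $Q(\xi)$ has spectral radius at most $1$ for all $\xi$. For $\omega\in X^\circ$ there is a projector $\Pi(\omega)$ of rank $Lr$ onto $\E(\omega)$, which for $z=\infty$ is the projector $\Pi_\infty$ on the ghost components. There is also a scalar function $w\in\cA$, with no zero in $X^\circ$, such that $w\,\Pi\in\cA$. The zero set $Z$ of $w$ consists of $\omega_0$ and of the points of $\partial X$ at which a root of $\Delta$ coming from $\D$ meets a root coming from outside $\overline\D$.
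\end{lemma}

We call $Z$ the \emph{glancing set}. Under (D), it is reduced to $\omega_0$.

\begin{theorem}[Localization]\label{thm2}
Make the assumptions of Lemma \ref{lem:projector}. Let $\cB_0$ be a real continuous $Lr\times L(r+p)$ matrix function on $X$ that satisfies \eqref{DKL} for $\omega$ in a neighborhood of $Z$. Then there is an explicit numerical boundary condition whose symbol $\cB$ satisfies \eqref{DKL} on all of $X^\circ$, with $\Ker\cB(\omega_0)=\Ker\cB_0(\omega_0)$.
\end{theorem}

The existence of such a $\cB_0$ is obviously necessary. No holomorphy is asked of it, so neither causality nor locality is an obstruction. The reason is that the projectors onto $\E(\omega)$ form an affine space. They can be patched by a cutoff function, and holomorphy is then restored by solving a $\bar\partial$ equation. This idea comes from the Oka principle and from H\"ormander's approach to the corona problem \cite{hormander}. It is also akin to the affine parametrization of stabilizing controllers \cite{vidyasagar}. The difficulty here is that $\E(\omega)$ need not have a limit on $Z$, while $\cB$ must be continuous. For multidimensional systems, this typically happens at the very point $\omega_0$ where consistency constrains $\cB$.

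The constant multiplicity assumption cannot be removed from Theorem \ref{thm1}, see Section \ref{sect:example}. If the interior scheme is not prescribed and only power boundedness is required, then neither this assumption nor \eqref{KL} is needed. In particular, surface waves are allowed in the following complement.

\begin{theorem}\label{thm3}
Assume only that $A_d$ is invertible and that ${\mathcal L}:=-\sum A_k\partial_k$, with domain
$\{U\in L^2,\ {\mathcal L}U\in L^2,\ BU|_{x_d=0}=0\}$,
generates a strongly continuous semigroup on $L^2(\R^d_+)$. For every $m$, there are $\lambda>0$ and a real, banded, power bounded operator ${\mathcal T}$ on $\ell^2(\Z^{d-1}\times\N^*;\C^N)$ with the following properties. It commutes with tangential translations and is a convolution outside a boundary strip. The samples of every smooth solution to \eqref{pde}, compactly supported in $x$ and with $g=0$, satisfy $\overline U{}^{n+1}={\mathcal T}\,\overline U{}^n+O(h^{m+1})$.
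\end{theorem}

Section \ref{sect:spectral} studies the stable subspace. Theorems \ref{thm2} and \ref{thm1} are proved in Section \ref{sect:proof}, and Section \ref{sect:example} gives two examples. The proof of Theorem \ref{thm3} is independent of the rest and is placed in Appendix \ref{app:B}.

\section{Spectral analysis}\label{sect:spectral}

\subsection{The stable subspace}

\begin{proof}[Proof of Lemma \ref{lem:projector}]
View a vector $W$ as a sequence supported in $\{1-r,\dots,p\}$, and set
\begin{equation}\label{defS}
S_\eta W:=1_+\cQ_\eta1_-W-1_-\cQ_\eta1_+W,\qquad v:=z^{-1}(I-z^{-1}\cQ_\eta)^{-1}S_\eta W\in\ell^2(\Z).
\end{equation}
The sequence $1_-W+v$ solves \eqref{resolvent} with $F=0$. Let $\Pi(\omega)W$ be its trace. If $W$ is already the trace of such a solution $u$, then $(I-z^{-1}\cQ_\eta)1_+u=z^{-1}S_\eta W$ on $\Z$, whence $v=1_+u$ and $\Pi W=W$. So $\Pi$ is a projector onto $\E$, and a solution is determined by its trace. This projector is real, continuous on $X^\circ$ and holomorphic in $z$. It equals $\Pi_\infty$ at $z=\infty$, which gives its rank.

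For $\omega\in X^\circ$, the polynomial $\kappa^{Lr}\Delta$ has no root on $\cercle$. It has $Lr$ roots in $\D$, as it does for $z=\infty$. Hence
$$
\kappa^{Lr}\Delta(\omega,\kappa)=c_0(\omega)\,P_-(\kappa)\,P_+(\kappa),\qquad
P_-:=\prod_{i=1}^{Lr}(\kappa-\alpha_i),\quad P_+:=\prod_{l=1}^{Lp}(1-\beta_l\kappa),
$$
with $\alpha_i,\beta_l\in\D$. The factor $c_0$ and the coefficients of $P_\pm$ are real functions, continuous on $X^\circ$ and holomorphic in $z$. At a point of $\partial X$, the polynomial $\kappa^{Lr}\Delta$ is not zero, by \eqref{NC}. The triple $(c_0,P_-,P_+)$ is therefore bounded near that point and has finitely many cluster values there, all with $c_0\ne0$. The set of cluster values is connected, because the point has arbitrarily small neighborhoods whose intersection with $X^\circ$ is connected. So the limit exists, and $c_0^{\pm1}$ and the coefficients of $P_\pm$ belong to $\cA$.

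The resultant $w_0:=\prod_{i,l}(1-\alpha_i\beta_l)$ can be written $w_0=R_-P_-+R_+P_+$, where the coefficients of the polynomials $R_\pm$ are polynomials in those of $P_\pm$. Thus
$$
\frac{w_0}{P_-P_+}=\frac{R_-}{P_+}+\frac{R_+}{P_-}.
$$
On $\cercle$, we expand $1/P_+$ in powers of $\kappa$ and $1/P_-$ in powers of $\kappa^{-1}$. Each coefficient is a polynomial in those of $P_\pm$, so every Fourier coefficient of $w_0/\Delta$ belongs to $\cA$. Cramer's rule in \eqref{defS} gives $w_0\Pi\in\cA$. Finally, the polynomial symbol
\begin{equation}\label{defchi}
\chi(z,\eta):=\frac{z^{-1}+z^{-2}}2\ \prod_{k=1}^{d-1}\cos^2\frac{\eta_k}2
\end{equation}
equals $1$ at $\omega_0$, has modulus less than $1$ elsewhere on $X$, and vanishes for $z=\infty$. We take $w:=(1-\chi)\,w_0$.
\end{proof}

\subsection{Slow modes and pointwise bounds}

Assumptions \ref{hyp:1} and \ref{hyp:2} are now in force. Let $V^\sharp$ be the $N\times L$ matrix such that $V_0V^\sharp$ is the spectral projector of $Q(0)$ for the eigenvalue $1$. The terms of order $0$ and $1$ in \eqref{consistency} give
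\begin{equation}\label{firstorder}
Q(0)V_0=V_0,\quad V^\sharp Q(0)=V^\sharp,\quad V^\sharp V_0=I,\quad V^\sharp\Big(\sum_\ell\ell_k\,Q_\ell\Big)V_0=-\lambda A_k .
\end{equation}
With $W_j:=(u_{j-r},\dots,u_{j+p-1})$, so that $W_1$ is the trace, \eqref{resolvent} takes the companion form
\begin{equation}\label{pencil}
\M_1(\omega)\,W_{j+1}=\M_0(\omega)\,W_j+(0,\dots,0,F_j),\qquad\det(\kappa\M_1-\M_0)=\kappa^{Lr}\Delta(\omega,\kappa).
\end{equation}
The polynomial symbols $\M_0$ and $\M_1$ need not be invertible.

By \eqref{firstorder} and a Schur complement, $\Delta(\omega_0,\e^{\ii\theta})$ equals $\det(\ii\lambda\theta A_d+O(\theta^2))$ times a factor that does not vanish at $\theta=0$. So $\kappa=1$ is a root of multiplicity exactly $N$. For $\omega$ near $\omega_0$, integration on a small circle around $1$ defines the analytic projector of rank $N$
\begin{equation}\label{riesz}
\Pi^{\rm sl}(\omega):=\frac1{2\pi\ii}\oint(\kappa\M_1-\M_0)^{-1}\,\M_1\,\md\kappa .
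\end{equation}
The constant sequences $V_0a$ are solutions at $\omega_0$, so $\Pi^{\rm sl}(\omega_0)\Lambda_0=\Lambda_0$. With $\F:=\Ker\Pi^{\rm sl}(\omega_0)$, we have
$$
\C^{L(r+p)}=\Lambda_0\C^N\oplus\F .
$$
The projector \eqref{riesz} splits \eqref{pencil} into two decoupled systems \cite[Section IV.1]{GGK}. Write $W_j=\Pi^{\rm sl}\Lambda_0a_j+W_j'$ with $W'_j\in\Ker\Pi^{\rm sl}$. The system for $W'_j$ has no root near $1$. When $F=0$, the \emph{slow} system reads $a_{j+1}=\e^{\widetilde G(\zeta)}a_j$, where $\widetilde G$ is analytic and $\widetilde G(0)=0$. Its solutions correspond to $u_j=\widetilde V(\zeta)\e^{j\widetilde G(\zeta)}a$ with $\widetilde V(0)=V_0$, so that
$$
\e^{\lambda\tau}\,\widetilde V=\sum_\ell Q_\ell\,\e^{\ii\ell'\cdot\eta}\,\widetilde V\,\e^{\ell_d\widetilde G}.
$$
Multiplying by $V^\sharp$ and using \eqref{firstorder} in the first order terms, we find
\begin{equation}\label{Gtilde}
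\widetilde G(\zeta)=G(\zeta)+O(|\zeta|^2).
\end{equation}
For $\omega\in X^\circ$ near $\omega_0$, the stable subspace splits accordingly:
\begin{equation}\label{split}
\E(\omega)=\Pi^{\rm sl}(\omega)\,\Lambda_0\,\widetilde\cE(\zeta)\ \oplus\ \E'(\omega).
\end{equation}
Here $\widetilde\cE(\zeta)$ is the stable subspace of $\widetilde G(\zeta)$, and $\E'(\omega)\subset\Ker\Pi^{\rm sl}(\omega)$ corresponds to the solutions built on the roots that are not close to $1$.

We set $\delta:=1$ when working under (S), and $\delta:=|\eta|$ when working under (D). For sequences in the normal index, we use the norms
$$
|F|_q:=\sum_j(1+\delta|j|)^q\,|F_j| ,
$$
which are submultiplicative under convolution.

\begin{lemma}[Pointwise bounds]\label{lem:bounds}
There are $q$ and $C$ such that, for all $\omega\in X^\circ$, every $\ell^2$ solution to \eqref{resolvent}, with trace $W$, satisfies
$$
\dist(W,\E(\omega))\le C\,|F|_q,\qquad|u_j|\le C\,(1+\delta|j|)^q\,\big(|W|+|F|_q\big).
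$$
\end{lemma}

\begin{proof}
Unitary changes of unknowns and of equations make $\M_0$ and $\M_1$ upper triangular (the generalized Schur form), with the roots in $\D$ listed first. If $\mathsf a_i,\mathsf b_i$ are the diagonal entries, then $\prod(\mathsf b_i\kappa-\mathsf a_i)$ is a unimodular multiple of $\kappa^{Lr}\Delta$. By \eqref{NC} and compactness, $\max(|\mathsf a_i|,|\mathsf b_i|)$ is bounded from below, and we normalize it to $1$. The system becomes
$$
\mathsf b_i\,x^i_{j+1}-\mathsf a_i\,x^i_j=R^i_j,\qquad|R^i_j|\le C|F_j|+C\varepsilon\sum_{l>i}\big(|x^l_j|+|x^l_{j+1}|\big),
$$
where $\varepsilon=1$ for the moment. For a bounded solution we have
$$
|x^i_j|\le\sum_{l\ge j}|R^i_l|\quad\text{if }|\mathsf a_i|>|\mathsf b_i|,\qquad
|x^i_j|\le|x^i_1|+\sum_{l<j}|R^i_l|\quad\text{if }|\mathsf a_i|<|\mathsf b_i| .
$$
Suppose that $\varepsilon\le C\delta$. The operation $R\mapsto\delta\sum_{l\ge j}|R_l|$ is bounded from $|\cdot|_q$ to $|\cdot|_{q-1}$. The operation $R\mapsto\delta\sum_{l<j}|R_l|$ costs one factor $1+\delta j$ in a pointwise bound. We apply these facts from the last component to the first, with $q=L(r+p)$. The unstable components are bounded by $C|F|_q$, and all components obey the second estimate. Since $\E(\omega)$ is the space where the unstable components vanish, the first estimate follows too. This settles case (S).

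Under (D), we argue block by block. If the roots of a block stay away from $\cercle$, each scalar recurrence has a uniformly summable kernel, and the estimates hold without any weight. This applies to the whole system away from $\omega_0$, and to the system for $W'_j$ near $\omega_0$. There remains the slow system. If $|\eta|\le c|\zeta|$ with $c$ and $\zeta$ small, then $\widetilde G/\tau$ is close to $-A_d^{-1}$, whose eigenvalues are simple. The slow system is then uniformly diagonalizable, and the above argument applies with $\varepsilon=0$. If $|\eta|\ge c|\zeta|$, then $\e^{\widetilde G}=I+O(|\eta|)$, and its Schur form has $\varepsilon\le C\delta$.
\end{proof}

\subsection{The energy flux}

In this paragraph we assume (S). Averaging $H(\xi)$ with $\overline{H(-\xi)}$, we may suppose that $H$ has real Fourier coefficients. Let $\cH_\eta$ be the convolution with symbol $H(\eta,\cdot)$, let $\|v\|_H^2:=\langle\cH_\eta v,v\rangle$, and set $H_0:=V_0^*H(0)V_0$. The spectral projector of a contraction for the eigenvalue $1$ is orthogonal, so $V_0^*H(0)=H_0V^\sharp$. Inserting \eqref{consistency} in $V^*Q^*HQV\le V^*HV$ gives
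$$
\ii\big(A(\xi)^*H_0-H_0A(\xi)\big)\le O(|\xi|^2).
$$
The left side is linear in $\xi$, so it vanishes. Hence $H_0A(\xi)$ is Hermitian, and
$$
\phi(a):=\lambda\,\langle H_0A_d\,a,a\rangle
$$
is a nondegenerate Hermitian form with $N_+$ positive squares.

A \emph{profile} at $\omega$, for $z\ne\infty$, is a sequence $(e_j)_{j\in\Z}$, rapidly decreasing at $-\infty$ and of polynomial growth at $+\infty$, such that $F:=(z-\cQ_\eta)e$ vanishes for $j\ge1$. Its \emph{energy flux} is
$$
\Phi(e):=2\Re\langle z\,e,\cH_\eta F\rangle-\|F\|_H^2 .
$$
This makes sense because $\cH_\eta F$ is rapidly decreasing. If $e\in\ell^2$, then
\begin{equation}\label{fluxpos}
\Phi(e)=|z|^2\|e\|_H^2-\|\cQ_\eta e\|_H^2\ge0 .
\end{equation}
For $\omega\in\partial X$, let $\E_\star(\omega)$ be the closed cone of all limits of vectors $W^{(i)}\in\E(\omega_i)$, with $\omega_i\in X^\circ$ tending to $\omega$. Define $\E'_\star\subset\F$ in the same way from $\E'(\omega_i)$, with $\omega_i\to\omega_0$. Finally, let
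$$
\cC:=\{\Lambda_0a+W',\ \phi(a)\ge0,\ W'\in\E'_\star\}.
$$

\begin{lemma}[Positivity of the flux]\label{lem:flux}
Let $\omega\in\partial X$.
\begin{itemize}
\item[{\rm(a)}] A profile with $F=0$ is zero. The trace of a profile determines its values for $j\ge1-r$.
\item[{\rm(b)}] Every $W\in\E_\star(\omega)$ is the trace of a profile. Every profile with trace $W$ satisfies $\Phi(e)\ge0$, and $|e_j|\le C(1+j)^q|W|$ for $j\ge1$.
\item[{\rm(c)}] At $\omega_0$, the conclusions of {\rm(b)} hold for all $W\in\cC$. If $\Lambda_0a\in\E_\star(\omega_0)$, then $\phi(a)\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $F=0$, each component of $e$ solves on $\Z$ the scalar recurrence with symbol $\Delta(\omega,\cdot)\not\equiv0$. It is thus an exponential polynomial. Its growth is at most polynomial at both ends, so its modes lie on $\cercle$, and the decay at $-\infty$ forces $e=0$. If a profile $e$ has zero trace, then $1_+e$ is a profile with $F=0$.

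(b) Let $u^{(i)}$ be the $\ell^2$ solution with trace $W^{(i)}$. By Lemma \ref{lem:bounds}, a subsequence converges pointwise, under a uniform polynomial bound. The limit, extended by zero, is a profile with trace $W$. Let $e$ be any profile with this trace. Let $e^{(i)}$ be equal to $u^{(i)}$ for $j\ge1-r$ and to $e$ for $j\le-r$. This is an $\ell^2$ profile at $\omega_i$, so its flux is nonnegative by \eqref{fluxpos}. By (a) and dominated convergence, this flux tends to $\Phi(e)$.

(c) The symbol $V^\sharp(I-Q(0,\theta))$ is divisible by $\e^{\ii\theta}-1$. Hence there is a matrix $J$, the numerical flux, such that for all sequences $u$,
\begin{equation}\label{defJ}
V^\sharp\big((I-\cQ_0)u\big)_j=J\,W_{j+1}-J\,W_j .
\end{equation}
By \eqref{firstorder}, $J\Lambda_0=\lambda A_d$. The right side of \eqref{defJ} vanishes whenever $\M_1W_{j+1}=\M_0W_j$, so $J=Y\M_1=Y\M_0$ at $\omega_0$ for some matrix $Y$. Then $J(\kappa\M_1-\M_0)^{-1}=Y/(\kappa-1)$, and \eqref{riesz} gives $J\,\Pi^{\rm sl}(\omega_0)=J$. So $J$ vanishes on $\F$. If $e$ is a profile at $\omega_0$ with trace $\Lambda_0a+W'$, where $W'\in\F$, summing \eqref{defJ} over $j\le0$ yields
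\begin{equation}\label{mass}
V^\sharp\sum_jF_j=\lambda A_d\,a .
\end{equation}

Let $\vartheta$ be smooth and real valued, equal to $0$ on $(-\infty,-2]$ and to $1$ on $[-1,\infty)$. For large $R$, the sequence $e^R_j:=\vartheta(j/R)V_0a$ is a profile with trace $\Lambda_0a$. Its source $F^R$ is supported in $[-3R,-R/2]$, and uniformly in $j$,
$$
F^R_j=-\frac{\vartheta'(j/R)}R\Big(\sum_\ell\ell_dQ_\ell\Big)V_0a+O(R^{-2}),\qquad(\cH_0e^R)_j=\vartheta(j/R)\,H(0)V_0a+O(R^{-1}).
$$
Since $2\int\vartheta\vartheta'=1$, \eqref{firstorder} gives $\Phi(e^R)\to\phi(a)$. In the polarized form
$$
\Phi(e,e^R)=\langle\cH_0e,F^R\rangle+\langle F,\cH_0e^R\rangle-\langle\cH_0F,F^R\rangle,
$$
the first and last terms tend to $0$, and the middle one tends to $\phi(a)$ by \eqref{mass}. Therefore
$$
\phi(a)=\lim_{R\to\infty}\Phi(e^R),\qquad\Phi(e)=\phi(a)+\lim_{R\to\infty}\Phi(e-e^R).
$$
The profile $e-e^R$ has trace $W'$, and $\E'_\star\subset\E_\star(\omega_0)$. Both claims now follow from (b).
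\end{proof}

The flux provides a first boundary symbol, which is in general not consistent with \eqref{pde}. For $H=I$ it is the Dirichlet condition.

\begin{lemma}[A reference symbol]\label{lem:reference}
If $p$ is large enough, there is a real continuous $Lr\times L(r+p)$ matrix $\cD(\eta)$ that satisfies \eqref{DKL} near $\partial X$, and such that $\cD(0)W\neq0$ for all $W\in\cC\setminus\{0\}$.
\end{lemma}

\begin{proof}
The operator $T_\eta:=1_-\cH_\eta1_-$ is uniformly positive on $\ell^2(\{j\le0\})$. The map $t\mapsto\e^{\ii tj}T_\eta\e^{-\ii tj}$ is smooth in the operator norm, uniformly in $\eta$, so the same holds with $T_\eta^{-1}$ in place of $T_\eta$. Hence the entries of $T_\eta^{-1}$ decay rapidly away from the diagonal. It follows that the entries of
$$
K_\eta:=-T_\eta^{-1}\,1_-\cH_\eta1_+
$$
decay rapidly in both indices, uniformly in $\eta$. They are continuous in $\eta$. For a sequence $u$ of polynomial growth, set $\cD_\infty u:=(u_j-(K_\eta u)_j)_{1-r\le j\le0}$.

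Consider the compact set of pairs $(\omega,W)$ with $|W|=1$ and either $\omega\in\partial X$, $W\in\E_\star(\omega)$, or $\omega=\omega_0$, $W\in\cC$. Lemma \ref{lem:flux} attaches a sequence $(u_j)_{j\ge1-r}$ to each pair. It obeys a uniform polynomial bound and, by uniqueness, each $u_j$ is continuous in $(\omega,W)$. Suppose that $\cD_\infty u=0$. Then $e:=K_\eta u+1_+u$ is a profile with trace $W$, and $\cH_\eta e$ vanishes for $j\le0$, where $F$ is supported. So
$$
0\le\Phi(e)=-\|F\|_H^2,
$$
and $e=0$ by Lemma \ref{lem:flux}(a), which is absurd. By compactness, $|\cD_\infty u|\ge c$ for all these pairs.

The lower bound $c/2$ persists if we keep only the first $p'$ columns of $K_\eta$, for some large $p'\ge p$. We now replace $p$ by $p'$. The sequences that correspond to $\E$, $\E'$, $\E_\star$ and $\cC$ are unchanged, and their old and new traces have equivalent norms by the polynomial bound. The truncated operator is a matrix $\cD(\eta)$ acting on the new trace. It is bounded from below on $\cC$ and on all the cones $\E_\star(\omega)$, hence on $\E(\omega)$ for $\omega$ near $\partial X$.
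\end{proof}

\subsection{The low frequency limit}

We return to the general case, (D) or (S). The first assertion of the next lemma is classical \cite{kreiss70,metivier}. The second one is a discrete analogue of the continuity theorem of \cite{MZ} for viscous perturbations.

\begin{lemma}\label{lem:limit}
The space $\cE(\zeta)$ extends continuously to $\{\Re\tau\ge0,\ \zeta\ne0\}$. If $\zeta_i\to0$, $\Re\tau_i>0$ and $\zeta_i/|\zeta_i|\to\underline\zeta$, then $\widetilde\cE(\zeta_i)\to\cE(\underline\zeta)$. Under {\rm(S)}, the form $\phi$ is nonnegative on each $\cE(\zeta)$.
\end{lemma}

\begin{proof}
By \eqref{Gtilde}, the matrix $\widetilde G(\rho\zeta)/\rho$ extends continuously to $\rho=0$, with value $G(\zeta)$. For $|\zeta|=1$, $\Re\tau>0$ and small $\rho\ge0$, it has no imaginary eigenvalue, so its stable subspace has dimension $N_+$. It is enough to show that this subspace has only one cluster value $\cE_\star$ as $(\rho,\zeta)\to(0,\underline\zeta)$. This is clear unless $\Re\underline\tau=0$, which we now assume.

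The space $\cE_\star$ is invariant under $G(\underline\zeta)$. It contains the generalized eigenspaces of the eigenvalues with negative real part, and it has no component in those with positive real part. Let ${\mathcal R}$ be the generalized eigenspace of an imaginary eigenvalue. The number of stable eigenvalues that converge to this eigenvalue is constant, because the set of parameters is locally connected. So the dimension of $\cE_\star\cap{\mathcal R}$ does not depend on the cluster value.

Under (D), ${\mathcal R}$ carries a single Jordan block. It has one invariant subspace of each dimension, so $\cE_\star$ is unique.

Under (S), the form $\phi$ is nonnegative on $\cE_\star$. For limits taken along $\rho>0$, this is Lemma \ref{lem:flux}(c). For $\rho=0$, it follows from the identity
$$
\phi(a)=2\lambda\Re\tau\int_0^\infty\big\langle H_0\,\e^{xG(\zeta)}a,\e^{xG(\zeta)}a\big\rangle\,\md x,\qquad a\in\cE(\zeta).
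$$
Lemma \ref{lem:sign} in Appendix \ref{app:A} shows that $G(\underline\zeta)$ has at most one invariant subspace of dimension $N_+$ on which $\phi\ge0$.
\end{proof}

\section{Construction of the boundary conditions and proof of Theorem~\ref{thm1}}\label{sect:proof}

\subsection{Proof of the localization principle}

We prove Theorem \ref{thm2} in four steps. Every object constructed below is real.

\emph{Step 1: a holomorphic solution near $Z$.} Approximate $\cB_0$ uniformly on the torus $\partial X$ by a Laurent polynomial $\cB_1$ in $(z,\e^{\ii\eta})$, with real coefficients and with $\cB_1(\omega_0)=\cB_0(\omega_0)$. If the approximation is close enough, $\cB_1$ satisfies \eqref{DKL} on an open neighborhood ${\mathcal V}$ of $Z$ that avoids $z=\infty$. In particular, $\cB_1$ has full rank on ${\mathcal V}$. The projector
$$
P_1:=\big(\cB_1|_{\E}\big)^{-1}\cB_1
$$
onto $\E$ is bounded on ${\mathcal V}\cap X^\circ$ and holomorphic in $z$. By Lemma \ref{lem:projector}, $\Pi$ extends continuously to $X\setminus Z$. Hence $\E$ extends continuously to $X\setminus Z$, and $P_1$ to ${\mathcal V}\setminus Z$.

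\emph{Step 2: a bounded holomorphic projector with a continuous kernel.} Let $\vartheta$ be a smooth cutoff function, invariant under $(z,\eta)\mapsto(\bar z,-\eta)$, supported in ${\mathcal V}$ and equal to $1$ near $Z$. We use the variable $\varsigma=1/z\in\overline\D$ and the corresponding operator $\bar\partial$. The function
$$
R:=w^{-3}\,(\bar\partial\vartheta)\,(P_1-\Pi),
$$
extended by zero, is continuous on $X$ because $\bar\partial\vartheta$ is supported in ${\mathcal V}\setminus Z$. Its Cauchy transform
$$
Y(\varsigma,\eta):=\frac1\pi\int_\D\frac{R(\varsigma',\eta)}{\varsigma-\varsigma'}\,\md^2\varsigma'
$$
is continuous on $X$, and $\bar\partial Y=R$ in the sense of distributions. On $X\setminus Z$, define
\begin{equation}\label{defP}
P:=\vartheta\,P_1+(1-\vartheta)\,\Pi-w^3\,\Pi\,Y\,(I-\Pi).
\end{equation}
This matrix takes its values in $\E$ and is the identity on $\E$, so it is a projector onto $\E$. Since $P_1-\Pi=\Pi(P_1-\Pi)(I-\Pi)$, we have $\bar\partial P=0$ on $X^\circ$.

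The last term in \eqref{defP} equals $w\,(w\Pi)\,Y\,(wI-w\Pi)$. It is continuous on $X$ and vanishes on $Z$. So $P$ is bounded, and $P-P_1\to0$ as $\omega$ approaches $Z$. Near $Z$, the map $I-P$ therefore sends $\Ker\cB_1(\omega)$ into $\Ker P(\omega)$, which has the same dimension, and it differs from the identity by $o(1)$ on $\Ker\cB_1(\omega)$. It follows that
$$
\cK(\omega):=\Ker P(\omega)\quad\text{for }\omega\notin Z,\qquad\cK(\omega):=\Ker\cB_1(\omega)\quad\text{for }\omega\in Z,
$$
is a continuous field of subspaces on all of $X$, although $P$ itself may be discontinuous. Since $P$ is bounded,
\begin{equation}\label{transverse}
\dist(W,\cK(\omega))\ge c\,|W|\qquad\text{for }\omega\in X^\circ,\ W\in\E(\omega).
\end{equation}

\emph{Step 3: equations for the kernel.} For $\rho>1$, the function $P_\rho(z,\eta):=P(\rho z,\eta)$ is an idempotent of $\cA$. As $\rho\to1$, its kernel tends to $\cK$ uniformly on $X$. Choose real constant matrices $O_\rho\to I$ with $O_\rho\,\cK(\rho,0)=\cK(\omega_0)$. Fix $\rho$ so close to $1$ that the kernel of
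$$
P':=O_\rho\,P_\rho\,O_\rho^{-1}
$$
still satisfies \eqref{transverse}, with a smaller constant. At $\omega_0$, this kernel is $\Ker\cB_0(\omega_0)$.

The idempotent $P'$ is joined to the constant $\Pi_\infty$ by a continuous path of idempotents of $\cA$. Indeed, first move $O_\rho$ to $I$, then let $\rho$ tend to $\infty$, and finally follow the segment from $P(\infty,\eta)$ to $\Pi_\infty$, two projectors with the same range. Two close idempotents $E,E'$ are conjugate through the invertible element $E'E+(I-E')(I-E)$. Subdividing the path, we get $P'=\Xi^{-1}\Pi_\infty\Xi$ with $\Xi^{\pm1}\in\cA$.

Let $\cB_2$ consist of the first $Lr$ rows of $\Xi$. It has full rank on the compact set $X$, and its kernel is that of $P'$. So $\cB_2$ satisfies \eqref{DKL}.

\emph{Step 4: an explicit condition with a finite stencil.} Since $\E(\infty,\eta)$ is the range of $\Pi_\infty$, the ghost block of $\cB_2(\infty,\eta)$ is invertible. Multiplying $\cB_2$ on the left by its inverse, we may assume that this block is $I$. The Fej\'er means $\cB_3$ of $\cB_2$ on $\partial X$ are polynomial symbols with the same property. They converge to $\cB_2$ uniformly on $X$, by the maximum principle. We take
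$$
\cB:=\cB_3+z^{-1}\,(\cB_2-\cB_3)(\omega_0).
$$
This symbol is explicit and agrees with $\cB_2$ at $\omega_0$. It satisfies \eqref{DKL} as soon as it is uniformly close enough to $\cB_2$. \qed

\subsection{A consistent symbol near the glancing set}

\begin{proposition}\label{prop:local}
Assume \eqref{KL}. If $p$ is large enough, there is a symbol $\cB_0$ as in Theorem \ref{thm2} such that $\cB_0(\omega_0)\Lambda_0$ vanishes on $\Ker B$.
\end{proposition}

\begin{proof}
Under (D), we have $Z=\{\omega_0\}$, and the system for $W'_j$ has no root on $\cercle$ at $\omega_0$. So $\E'(\omega)$ tends to a subspace of $\F$, invariant under conjugation, of dimension $Lr-N_+$. Let $B':\F\to\C^{Lr-N_+}$ be real and bijective on this subspace. By \eqref{split}, Lemma \ref{lem:limit} and \eqref{KL}, the constant symbol $\cB_0(\Lambda_0a+W'):=(Ba,B'W')$ has the required properties.

Under (S), we deform the symbol $\cD$ of Lemma \ref{lem:reference} near $\omega_0$. By \eqref{KL} and Lemma \ref{lem:limit}, the projector $\pi(\zeta)$ of $\C^N$ onto $\cE(\zeta)$ along $\Ker B$ is defined and continuous for $\Re\tau\ge0$, $\zeta\ne0$. It is homogeneous of degree $0$. Set
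$$
\Sigma(\zeta):=\begin{cases}
\pi(\tau+1-|\zeta|,\eta),&|\zeta|\le1,\\
(2-|\zeta|)\,\pi(\zeta)+(|\zeta|-1)\,I,&1\le|\zeta|\le2,\\
I,&|\zeta|\ge2 .
\end{cases}
$$
This function is continuous on $\{\Re\tau\ge0\}$, including at the origin. For $|\underline\zeta|=1$ and $t\ge0$, the matrix $\Sigma(t\underline\zeta)$ maps $\cE(\underline\zeta)$ injectively into one of the spaces $\cE(\zeta')$. Indeed, for $t\le1$ it is a projector onto such a space with kernel $\Ker B$, and for $t\ge1$ it is the identity on $\cE(\underline\zeta)$. For small $\varepsilon>0$, define
$$
\cB_0(\omega)\,(\Lambda_0a+W'):=\cD(\eta)\,\big(\Lambda_0\,\Sigma(\zeta/\varepsilon)\,a+W'\big),\qquad W'\in\F,
$$
when $|\zeta|\le2\varepsilon$, and $\cB_0:=\cD$ elsewhere. This symbol is real and continuous, and $\cB_0(\omega_0)\Lambda_0$ vanishes on $\Ker B$.

It remains to show that, for some $\varepsilon$, \eqref{DKL} holds where $|\zeta|\le2\varepsilon$. Otherwise there are $\varepsilon_i\to0$, points $\omega_i\in X^\circ$ with $|\zeta_i|\le2\varepsilon_i$, and unit vectors of $\E(\omega_i)$ whose images tend to $0$. After extraction, $\zeta_i/|\zeta_i|\to\underline\zeta$ and $|\zeta_i|/\varepsilon_i\to t$, and the vectors converge. By \eqref{split} and Lemma \ref{lem:limit}, their limit is $\Lambda_0a+W'$ with $a\in\cE(\underline\zeta)$ and $W'\in\E'_\star$. Then
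$$
\cD(0)\,\big(\Lambda_0\,\Sigma(t\underline\zeta)\,a+W'\big)=0 .
$$
The vector in parentheses belongs to $\cC$, since $\phi\ge0$ on every $\cE(\zeta')$. By Lemma \ref{lem:reference} it is zero. So $W'=0$ and $a=0$, a contradiction.
\end{proof}

\subsection{Raising the order of accuracy}

\begin{lemma}\label{lem:order}
Let $\cB$ be an explicit polynomial symbol that satisfies \eqref{DKL}, and such that $\cB(\omega_0)\Lambda_0$ vanishes on $\Ker B$. For every $k\ge1$, there is an explicit polynomial symbol that satisfies \eqref{DKL} and is accurate of order $k$.
\end{lemma}

\begin{proof}
The functions $1-z^{-1}$ and $\e^{\ii\eta_l}-1$ are local coordinates at $\omega_0$. So any analytic function of $(\tau,\ii\eta)$ with real coefficients agrees with a polynomial symbol up to $O(|\zeta|^k)$. Let $B^\sharp$ be a real right inverse of $B$, and let $\pi_B:=I-B^\sharp B$, a projector onto $\Ker B$. Since $\Lambda_0$ is injective, there are polynomial symbols $\Lambda^\sharp$ and $R$ with
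$$
\Lambda^\sharp\Lambda=I+O(|\zeta|^k),\qquad R=\cB\Lambda\pi_B+O(|\zeta|^k).
$$
By assumption, $R(\omega_0)=0$. With $\chi$ as in \eqref{defchi}, set
\begin{equation}\label{filter}
\psi_M:=1-(1-\chi^M)^k,\qquad\cB_M:=\cB-\psi_M\,R\,\Lambda^\sharp .
\end{equation}
Since $\psi_M=1+O(|\zeta|^k)$, we have $\cB_M\Lambda\pi_B=O(|\zeta|^k)$. Hence $\cB_M$ is accurate of order $k$, with $\Gamma=\cB_M\Lambda B^\sharp+O(|\zeta|^k)$. It is explicit because $\psi_M$ vanishes for $z=\infty$. Finally $|\psi_M|\le2^k|\chi|^M$ and $R(\omega_0)=0$, so $\cB_M\to\cB$ uniformly on $X$ as $M\to\infty$. Thus \eqref{DKL} holds for large $M$.
\end{proof}

\subsection{The stability estimate}

The next statement is of a familiar type \cite{gks,michelson,wu,CG,leray}. We prove it because these references do not cover Assumption \ref{hyp:2}. Removing the initial data by means of an auxiliary dissipative problem is an idea of \cite{wu,CG}.

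\begin{proposition}\label{prop:stab}
Under Assumptions \ref{hyp:1} and \ref{hyp:2}, an explicit numerical boundary condition is strongly stable if and only if it satisfies \eqref{DKL}. The ``only if'' part holds under the assumptions of Lemma \ref{lem:projector}.
\end{proposition}

\begin{proof}
Assume \eqref{estimate}, and let $W_0\in\E(z,\eta_0)$ with $1<|z|<\infty$. Superpose the solutions with traces $\Pi(z,\eta)W_0$, for $\eta$ near $\eta_0$, into a sequence $u\in\ell^2$ with trace $W$. Then $z^nu$ solves the scheme with $F=0$, and with $b^n=z^n\cB W$ for $n\ge s$. Letting $n_0\to\infty$ in \eqref{estimate} gives $\|W\|^2\le C\|\cB W\|^2$. Shrinking the neighborhood of $\eta_0$ gives \eqref{DKL}, and the case $z=\infty$ follows by continuity.

Conversely, assume \eqref{DKL}. By causality, Duhamel's formula and Plancherel's theorem, it is enough to take $F=0$, to fix $\eta$, and to prove
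\begin{equation}\label{goal}
\sup_n\|u^n\|^2+\sum_n|W^n|^2\le C\,\|f\|^2+C\sum_n|b^n|^2
\end{equation}
uniformly in $\eta$. We use a symmetrizer $H$, with $Q^*HQ\le H$, such that the convolution kernels of $\cH_\eta$ and $\cH_\eta^{-1}$ are bounded in $|\cdot|_q$ uniformly in $\eta$. Under (S) the given one has this property. Under (D) it is provided by Lemma \ref{lem:sym} in Appendix \ref{app:A}.

\emph{Step 1: zero initial data.} Take $f=0$, but allow a source $F^n_j=\Psi_j\,c^n$. Here $\Psi$ is a sequence of matrices with $|\Psi|_q\le C$, and the vectors $c^n$ have a fixed dimension. Set $D^2:=\sum_n(|b^n|^2+|c^n|^2)$.

For large $|z|$, the transform $\hat u:=\sum z^{-n}u^n$ solves \eqref{resolvent} with source $z^{-1}\Psi\hat c$, and $\cB\widehat W=\hat b$. By \eqref{DKL}, this problem has a unique solution for every $|z|>1$. That solution is holomorphic in $z$, since it is obtained from a solution on $\Z$ by adding the homogeneous solution given by $(\cB|_\E)^{-1}$ and \eqref{defS}. Lemma \ref{lem:bounds} and \eqref{DKL} give $|\widehat W|\le C(|\hat b|+|\hat c|)$, and then $|\hat u_j|\le C(1+\delta|j|)^q(|\hat b|+|\hat c|)$. Plancherel's theorem on circles of radius decreasing to $1$ yields
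\begin{equation}\label{local}
\Big(\sum_n|u^n_j|^2\Big)^{1/2}\le C\,(1+\delta|j|)^q\,D,\qquad j\ge1-r .
\end{equation}
In particular $\sum|W^n|^2\le CD^2$.

The sequence $v^n:=1_+u^n$ solves, on all of $\Z$,
$$
v^{n+1}=\cQ_\eta v^n+1_+\Psi c^n+S_\eta W^n=:\cQ_\eta v^n+\widetilde\Psi\,\tilde c^{\,n},
$$
where $\tilde c^{\,n}:=(c^n,W^n)$ and $|\widetilde\Psi|_q\le C$. Since $\cQ_\eta$ is a contraction for $\|\cdot\|_H$,
$$
\|v^{n+1}\|_H^2\le\|v^n\|_H^2+2\Re\big\langle v^{n+1},\cH_\eta\widetilde\Psi\,\tilde c^{\,n}\big\rangle .
$$
We sum over $n$ and apply the Cauchy-Schwarz inequality in $n$, for each $j$. By \eqref{local}, we obtain $\sup_n\|v^n\|^2\le C\,|\cH_\eta\widetilde\Psi|_q\,D^2\le CD^2$.

\emph{Step 2: general initial data.} Let ${\mathcal W}$ be the space of sequences supported in $\{1-r,\dots,p\}$. Let ${\mathcal P}$ be the projector onto $\cH_\eta^{-1}{\mathcal W}$ that is orthogonal for $\|\cdot\|_H$. Solve on $\Z$
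$$
\tilde v^{\,n+1}=\cQ_\eta\,(I-{\mathcal P})\,\tilde v^{\,n},\qquad\tilde v^{\,0}=1_+f .
$$
Then $\|\tilde v^{\,n+1}\|_H^2\le\|\tilde v^{\,n}\|_H^2-\|{\mathcal P}\tilde v^{\,n}\|_H^2$, so
$$
\sup_n\|\tilde v^{\,n}\|^2+\sum_n\|{\mathcal P}\tilde v^{\,n}\|^2\le C\|f\|^2 .
$$
The sequence $(I-{\mathcal P})\tilde v^{\,n}$ is orthogonal to ${\mathcal W}$ in $\ell^2$, which means that its trace is zero. Hence the traces of $\tilde v^{\,n}$ are square summable in $n$, with norm at most $C\|f\|$. Moreover ${\mathcal P}\tilde v^{\,n}=\cH_\eta^{-1}c^n$ with $c^n\in{\mathcal W}$ and $\sum|c^n|^2\le C\|f\|^2$.

The difference $u^n-\tilde v^{\,n}$ has zero initial data and interior source $\cQ_\eta\cH_\eta^{-1}c^n$. Its boundary data are controlled by the right side of \eqref{goal}. Step 1 applies to it, and \eqref{goal} follows.
\end{proof}

\subsection{Proof of the main result}

Assume (i). Proposition \ref{prop:local} and Theorem \ref{thm2} give a symbol that satisfies the hypotheses of Lemma \ref{lem:order}. That lemma and Proposition \ref{prop:stab} give (iii), which implies (ii).

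Assume (ii), so that \eqref{DKL} holds and $\cB(\omega_0)\Lambda_0=\Gamma(\omega_0)B$. Let $\Re\tau>0$ and $a\in\cE(\zeta)$. By \eqref{Gtilde} and \eqref{split}, $\Lambda_0a$ is the limit of vectors of the stable subspaces at the frequencies $\rho\zeta$, as $\rho\to0$. Hence $|\Lambda_0a|\le C|\Gamma(\omega_0)Ba|$, which gives \eqref{KL}. Theorem \ref{thm1} is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor1}]
The Taylor polynomials of $U$ at a point of the closed half-space are polynomial solutions to the system. Those of degree at most $m$ are combinations of the derivatives of order at most $m$, at $\xi=0$, of the solutions $\e^{\ii\xi\cdot x-\ii tA(\xi)}a$. By \eqref{consistency}, the interior scheme is exact on them. Likewise, those of degree less than $k$ are combinations of the derivatives of order less than $k$ of \eqref{expsol} at $\zeta=0$, and the boundary condition is exact on them.

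The truncation errors are therefore $O(h^{m+1})$ in the interior and $O(h^m)$ at the boundary. The former involve $O(h^{-d})$ points at each of $O(h^{-1})$ time steps, and the latter involve $O(h^{-d})$ points in total. The claim follows from \eqref{estimate}.
\end{proof}

\section{Two illustrative examples}\label{sect:example}

\subsection{An outflow condition}

When $N_+=0$ and (S) holds with $H=I$, the construction reduces to a formula. This is the case, for instance, for a stable Runge-Kutta integration of centered differences applied to the symmetrized linearized Euler equations at a supersonic outflow.

The symbol $\cD$ is then the Dirichlet condition. It satisfies \eqref{DKL} near $\partial X$ by Lemma \ref{lem:reference}, and on the rest of $X$ because $1_+\cQ_\eta1_+$ is a contraction. Since $N_+=0$, all limits of $\E(\omega)$ at $\omega_0$ lie in $\F$, where the numerical flux $J$ of \eqref{defJ} vanishes. So the restriction of $\chi^MJ$ to $\E(\omega)$ tends to $0$ uniformly on $X^\circ$ as $M\to\infty$. Let $\Theta$ be a polynomial symbol equal to $\cD\Lambda(J\Lambda)^{-1}+O(|\zeta|^k)$, and let $\psi_M$ be as in \eqref{filter}. Then
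$$
\cB:=\cD-\psi_M\,\Theta\,J
$$
is explicit and accurate of order $k$, and it is strongly stable for large $M$. For $k=d=1$ and $V=I$, every ghost cell receives a time average of the numerical flux:
$$
u^n_j=\frac{(\lambda A_1)^{-1}}{2^M}\sum_{\sigma=0}^M\binom M\sigma\,J\,W^{n-M-\sigma},\qquad j=1-r,\dots,0 .
$$

\subsection{Variable multiplicities}

Take $d=N=L=2$, $\lambda=1$, $A_1=0$, $A_2={\rm diag}(1,-1)$ and $B=(1\ \ 2)$. The system is symmetric. The space $\cE(\zeta)$ is spanned by $(1,0)$, so \eqref{KL} holds. For an integer $\mu\ge1$, let $\epsilon:=\frac12\sin^{2\mu}(\eta/2)$ and
$$
Q(\eta,\theta):=\begin{pmatrix}1-\epsilon^2&\epsilon\\-\epsilon&1-\epsilon^2\end{pmatrix}\begin{pmatrix}\e^{-\ii\theta}&0\\0&\e^{\ii\theta}\end{pmatrix}.
$$
This scheme has order $2\mu-1$, with $V=I$. It satisfies \eqref{NC}, and (S) with $H=I$. The only hypothesis of Theorem \ref{thm1} that fails is the constancy of the multiplicities.

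Look for solutions $\kappa^ja$ with $z=1+3\epsilon/4$ and $\kappa=1+\epsilon x$. After division by $\epsilon$, the equation tends, as $\eta\to0$, to
$$
\begin{pmatrix}3/4+x&-1\\1&3/4-x\end{pmatrix}a=0 .
$$
It has the simple root $x=-5/4$, with $a=(2,-1)\in\Ker B$. For small $\eta\neq0$ we thus obtain decaying solutions, with $|z|>1$, whose traces tend to $\Lambda_0a$. Any boundary condition that is accurate of order $1$ has $\cB(\omega_0)\Lambda_0a=0$, so it violates \eqref{DKL}. By Proposition \ref{prop:stab}, this scheme has no numerical boundary condition that is both consistent and strongly stable, whatever the stencil.

\appendix

\section{Proofs of intermediate results}\label{app:A}

\subsection{Proof of Lemma \ref{lem:1d}}

The inequality $Q^*HQ\le H$ is linear in $H$, so by a partition of unity it is enough to work near a point $\theta_0$. Put $t=\theta-\theta_0$, and block diagonalize $Q$ analytically according to the distinct eigenvalues of $Q(\theta_0)$. A block $Q'$ with spectrum in $\D$ has the symmetrizer $\sum_n(Q'^*)^nQ'^n$. Any other block equals $z_0\exp E(t)$, where $|z_0|=1$, $E$ is analytic, and $\exp(sE(t))$ is bounded uniformly for $s\ge0$ and small real $t$.

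We show by induction on the size that any such $E$ has a smooth $H(t)>0$ with $HE+E^*H\le0$. Subtracting an imaginary scalar function, we may assume that the trace of $E$ is real. If $E\equiv0$, we take $H=I$. Otherwise $E=t^lE_1(t)$ with $E_1(0)\neq0$. By rescaling, $\exp(sE_1(0))$ is bounded for $s\ge0$, and also for $s\le0$ if $l$ is odd.

If $E_1(0)$ has several eigenvalues, we block diagonalize and use the induction hypothesis. If it has a single eigenvalue, this eigenvalue is real. It is not zero, because a nonzero nilpotent matrix generates an unbounded semigroup. So it is negative and $l$ is even. A constant $H>0$ with $HE_1(0)+E_1(0)^*H<0$ then works. \qed

\subsection{Nonnegative invariant subspaces}

The following lemma is an instance of the sign condition for matrices that are selfadjoint in an indefinite scalar product \cite{RR}.

\begin{lemma}\label{lem:sign}
Assume {\rm(S)}, and let $\zeta=(\ii\tau_0,\eta)\neq0$ with $\tau_0$ real. Then $G(\zeta)$ has at most one invariant subspace of dimension $N_+$ on which $\phi\ge0$.
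\end{lemma}

\begin{proof}
The matrix ${\mathcal G}:=-\ii G(\zeta)$ is selfadjoint for $\phi$, and $(\theta-{\mathcal G})^{-1}=(\tau_0+A(\eta,\theta))^{-1}A_d$. Let $\theta_0$ be a real eigenvalue of ${\mathcal G}$, let ${\mathcal R}$ be its generalized eigenspace, and let $\cN:=({\mathcal G}-\theta_0)|_{\mathcal R}$. We have $(\eta,\theta_0)\ne0$. By Assumption \ref{hyp:1}, the eigenvalue of $\tau_0+A(\eta,\theta)$ that vanishes at $\theta_0$ is analytic and semisimple, with constant multiplicity $\alpha$. It is not identically zero, since $A_d$ is invertible. We write it $c_1(\theta-\theta_0)^\mu+\cdots$, with $c_1\in\R\setminus\{0\}$. Its eigenprojector $P_0$ at $\theta_0$ is orthogonal for $H_0$.

It follows that $\dim{\mathcal R}=\alpha\mu$ and $\dim\Ker\cN=\alpha$. The resolvent has a pole of order $\mu$, so $\cN^\mu=0$ and $\cN^{\mu-1}=P_0A_d/c_1$ on ${\mathcal R}$. Thus all Jordan blocks of $\cN$ have size $\mu$, and
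\begin{equation}\label{sign}
\phi(\cN^{\mu-1}v,v)=\lambda\,c_1\,\big\langle H_0\,\cN^{\mu-1}v,\cN^{\mu-1}v\big\rangle,\qquad v\in{\mathcal R}.
\end{equation}
Set $\beta:=\mu/2$ if $\mu$ is even, and $\beta:=(\mu+{\rm sgn}\,c_1)/2$ if $\mu$ is odd. The space $\Ker\cN^\beta$ is the range of $\cN^{\mu-\beta}$, and $\phi\ge0$ on it by \eqref{sign}.

We claim that $\Ker\cN^\beta$ contains every invariant subspace of ${\mathcal R}$ on which $\phi\ge0$. If not, such a subspace contains a vector $v=\cN^{\mu-\beta-1}v_0$ with $\cN^{\mu-1}v_0\ne0$. Let $l:=2\beta+1-\mu\in\{0,1,2\}$. By \eqref{sign}, $\phi(\cN^lv,v)$ is nonzero and has the sign of $c_1$. If $l=0$, then $c_1<0$, which is impossible. If $l\ge1$, then $\phi(\cN^lv)=0$, which contradicts the Cauchy-Schwarz inequality.

The subspaces that occur in Lemma \ref{lem:limit} have no component on the eigenvalues of $G(\zeta)$ with positive real part, and uniqueness is meant among subspaces with this property. By the claim, any such subspace on which $\phi\ge0$ lies in the sum $\cE^\flat$ of the stable subspace of $G(\zeta)$ and of all the spaces $\Ker\cN^\beta$. Two generalized eigenspaces of ${\mathcal G}$ are orthogonal for $\phi$ unless their eigenvalues are complex conjugates. So $\phi\ge0$ on $\cE^\flat$, whence $\dim\cE^\flat\le N_+$. The subspace must therefore equal $\cE^\flat$.
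\end{proof}

\subsection{A symmetrizer for dissipative schemes}

\begin{lemma}\label{lem:sym}
Assume {\rm(D)}. There is a positive definite matrix $H(\xi)$, $\xi\neq0$, with $Q^*HQ\le H$, such that for every $q$ the kernels of $\cH_\eta^{\pm1}$ are bounded in $|\cdot|_q$ uniformly in $\eta$.
\end{lemma}

\begin{proof}
For $\xi\ne0$, the series $\sum_n(Q^*)^nQ^n$ is a smooth symmetrizer. Near $0$, the matrix $Q$ is analytically similar to a block diagonal matrix. One block has its spectrum in $\D$ and is handled by the same series. The other is $Q'(\xi)=I-\ii\lambda A(\xi)+O(|\xi|^2)$.

Write $\xi=\rho\nu$, with $|\nu|=1$ and $\rho$ of either sign. The matrix $(Q'-I)/\rho$ is smooth in $(\rho,\nu)$ and has simple eigenvalues. Its eigenprojectors $P_i$ are smooth in $(\rho,\nu)$, and $\sum P_i^*P_i$ is a symmetrizer of $Q'$ that depends only on $\xi\neq0$. A partition of unity gives $H$ such that
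$$
|\partial^\alpha H^{\pm1}(\xi)|\le C_\alpha|\xi|^{-|\alpha|},
$$
and such that $\theta\mapsto H^{\pm1}(0,\theta)$ is smooth through $\theta=0$.

The kernel of $H^{\pm1}(0,\cdot)$ is rapidly decreasing. For $\eta\ne0$, the difference $R(\theta):=H^{\pm1}(\eta,\theta)-H^{\pm1}(0,\theta)$ satisfies
$$
|\partial_\theta^lR|\le C_l\,|\eta|\,(|\eta|+|\theta|)^{-l-1}.
$$
This follows from the mean value theorem if $|\theta|\ge|\eta|$, and from a bound on each term otherwise. By Parseval's identity, the Fourier coefficients of $R$ obey $\sum_j(1+|\eta||j|)^{2q+2}|R_j|^2\le C|\eta|$. Since $\sum_j(1+|\eta||j|)^{-2}\le C/|\eta|$, the Cauchy-Schwarz inequality gives $|R|_q\le C$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{app:B}

We average the exact semigroup against a kernel whose convolution powers are bounded in $L^1$, in the spirit of \cite{thomee,BT}, and then sample the result on a fine grid.

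Let $S(t)$ be the semigroup. It commutes with the tangential translations $\mathsf T_y$. By dilation invariance, its norm does not depend on $t>0$. If $\psi$ is smooth and bounded with all its derivatives, then $\e^\psi{\mathcal L}\e^{-\psi}={\mathcal L}+A(\nabla\psi)$ on the same domain. Hence $\|\e^\psi S(t)\e^{-\psi}\|\le C\exp(Ct\|\nabla\psi\|_\infty)$. Taking large multiples of $\psi$ shows that $S(t)$ moves supports by at most $Ct$. By uniqueness, $S(t)$ then commutes with normal translations on data supported at a distance larger than $Ct$ from the boundary.

Fix an integer $\mu$ with $2\mu>m$. Let $K_0$ be the autocorrelation of a smooth, compactly supported probability density in the variables $(t,y)\in\R^d$. Define $K\in C_c^\infty$ by $\widehat K=1-(1-\widehat K_0)^\mu$. Then $\int K=1$, the moments of $K$ of orders $1$ to $2\mu-1$ vanish, and $0\le\widehat K(\xi)\le\exp(-c\min(1,|\xi|^{2\mu}))$.

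For each $\alpha$, the functions $\xi^\alpha\widehat K(n^{-1/(2\mu)}\xi)^n$ are bounded in the Sobolev space $H^d(\R^d)$, uniformly in $n$. Indeed, for $|\xi|\le cn^{1/(2\mu)}$ their derivatives are $O(\e^{-c|\xi|^{2\mu}})$. The contribution of the remaining region is exponentially small in $n$, because $\widehat K$ is a Schwartz function that is bounded away from $1$ there. Therefore
\begin{equation}\label{powers}
\|\partial^\alpha K^{*n}\|_{L^1}\le C_\alpha\,n^{-|\alpha|/(2\mu)},\qquad n\ge1 .
\end{equation}
Choose $t_0$ such that $t_0+t>0$ on the support of $K$, and set
$$
{\mathcal F}:=\iint K(t,y)\,S(t_0+t)\,\mathsf T_y\,\md t\,\md y .
$$
The power ${\mathcal F}^n$ is given by the same formula, with $K^{*n}$ and $nt_0$. Applying ${\mathcal L}$ or a tangential derivative to it differentiates the kernel. Since $\partial_d=-A_d^{-1}({\mathcal L}+\sum_{k<d}A_k\partial_k)$, \eqref{powers} gives, for every integer $q\ge0$,
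\begin{equation}\label{smoothing}
\|\nabla^q{\mathcal F}^nv\|_{L^2}\le C_q\,n^{-q/(2\mu)}\,\|v\|_{L^2}.
\end{equation}

Fix $q>\max(2\mu,d/2)$, so that the right side of \eqref{smoothing} is summable in $n$. Let $R_\varepsilon$ be the sampling at the points $\varepsilon j$, $j_d\ge1$. Let $I_\varepsilon$ be the piecewise polynomial reconstruction that uses, on the cell $\varepsilon(j-[0,1)^d)$, tensor Lagrange interpolation at the nodes $\varepsilon(j+\{0,\dots,q-1\}^d)$. By the Bramble-Hilbert lemma, $E:=I_\varepsilon R_\varepsilon-I$ satisfies $\|Ev\|\le C\varepsilon^q\|\nabla^qv\|$. We define
$$
{\mathcal T}:=R_\varepsilon\,{\mathcal F}\,I_\varepsilon,\qquad\lambda:=t_0/\varepsilon .
$$
This operator is real and banded, and it has the stated translation invariance.

The functions $v_n:={\mathcal F}I_\varepsilon{\mathcal T}^nu$ satisfy $v_{n+1}={\mathcal F}(I+E)v_n$, so
$$
v_n={\mathcal F}^{n+1}I_\varepsilon u+\sum_{l<n}{\mathcal F}^{n-l}E\,v_l .
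$$
By \eqref{smoothing}, with a constant independent of $\varepsilon$ and $n_0$,
$$
\sum_{n\le n_0}\|\nabla^qv_n\|\le C\,\|I_\varepsilon u\|+C\varepsilon^q\sum_{n\le n_0}\|\nabla^qv_n\| .
$$
We fix $\varepsilon$ so small that the last term can be absorbed. The formula for $v_n$ then gives $\|v_n\|_{H^q}\le C\|u\|$ for all $n$. Since ${\mathcal T}^{n+1}u=R_\varepsilon v_n$, the operator ${\mathcal T}$ is power bounded.

Finally, let $U$ be a smooth solution as in the statement. The function $U_h(t,x):=U(n\lambda h+th/\varepsilon,xh/\varepsilon)$ is an orbit of the semigroup, with $R_\varepsilon U_h(0)=\overline U{}^n$ and $R_\varepsilon U_h(t_0)=\overline U{}^{n+1}$. We have $EU_h(0)=O(h^q)$ pointwise. The operator ${\mathcal F}$ is bounded in the maximum norm, since it is smoothing and has a finite range. The moment conditions on $K$ give ${\mathcal F}U_h(0)=U_h(t_0)+O(h^{2\mu})$. Hence ${\mathcal T}\,\overline U{}^n=\overline U{}^{n+1}+O(h^{m+1})$. \qed

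\begin{thebibliography}{99}

\bibitem{BS} S.~Benzoni-Gavage and D.~Serre. \emph{Multidimensional hyperbolic partial differential equations}. Oxford University Press, 2007.

\bibitem{BLS} B.~Boutin, P.~Le Barbenchon and N.~Seguin. Stability of finite difference schemes for the hyperbolic initial boundary value problem by winding number computations. arXiv:2302.01410.

\bibitem{BNSTC} B.~Boutin, T.~H.~T.~Nguyen, A.~Sylla, S.~Tran-Tien and J.-F.~Coulombel. High order numerical schemes for transport equations on bounded domains. arXiv:1912.03097.

\bibitem{BT} P.~Brenner and V.~Thom\'ee. On rational approximations of semigroups. \emph{SIAM J. Numer. Anal.} 16 (1979).

\bibitem{burns} A.~M.~Burns. A necessary condition for the stability of a difference approximation to a hyperbolic system of partial differential equations. \emph{Math. Comp.} 32 (1978).

\bibitem{coeuret} L.~Coeuret. Tamed stability of finite difference schemes for the transport equation on the half-line. arXiv:2304.02612.

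\bibitem{leray} J.-F.~Coulombel. The Leray-G{\aa}rding method for finite difference schemes, I and II. arXiv:1505.06060 and arXiv:2009.11657.

\bibitem{transparent} J.-F.~Coulombel. Transparent numerical boundary conditions for evolution equations: derivation and stability analysis. arXiv:1609.06866.

\bibitem{CF} J.-F.~Coulombel and G.~Faye. Sharp stability for finite difference approximations of hyperbolic equations with boundary conditions. arXiv:2102.03066.

\bibitem{CG} J.-F.~Coulombel and A.~Gloria. Semigroup stability of finite difference schemes for multidimensional hyperbolic initial boundary value problems. \emph{Math. Comp.} 80 (2011).

\bibitem{CL} J.-F.~Coulombel and F.~Lagouti\`ere. The Neumann numerical boundary condition for transport equations. arXiv:1811.02229.

\bibitem{GGK} I.~Gohberg, S.~Goldberg and M.~A.~Kaashoek. \emph{Classes of linear operators, Vol.~I}. Birkh\"auser, 1990.

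\bibitem{goldberg} M.~Goldberg. On a boundary extrapolation theorem by Kreiss. \emph{Math. Comp.} 31 (1977).

\bibitem{GT} M.~Goldberg and E.~Tadmor. Scheme-independent stability criteria for difference approximations of hyperbolic initial-boundary value problems. II. \emph{Math. Comp.} 36 (1981).

\bibitem{gustafsson} B.~Gustafsson. The convergence rate for difference approximations to mixed initial boundary value problems. \emph{Math. Comp.} 29 (1975).

\bibitem{gks} B.~Gustafsson, H.-O.~Kreiss and A.~Sundstr\"om. Stability theory of difference approximations for mixed initial boundary value problems. II. \emph{Math. Comp.} 26 (1972).

\bibitem{hormander} L.~H\"ormander. Generators for some rings of analytic functions. \emph{Bull. Amer. Math. Soc.} 73 (1967).

\bibitem{kreiss68} H.-O.~Kreiss. Stability theory for difference approximations of mixed initial boundary value problems. I. \emph{Math. Comp.} 22 (1968).

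\bibitem{kreiss70} H.-O.~Kreiss. Initial boundary value problems for hyperbolic systems. \emph{Comm. Pure Appl. Math.} 23 (1970).

\bibitem{KS} H.-O.~Kreiss and G.~Scherer. Finite element and finite difference methods for hyperbolic partial differential equations. In \emph{Mathematical aspects of finite elements in partial differential equations}. Academic Press, 1974.

\bibitem{KW} H.-O.~Kreiss and L.~Wu. On the stability definition of difference approximations for the initial boundary value problem. \emph{Appl. Numer. Math.} 12 (1993).

\bibitem{metivier} G.~M\'etivier. The block structure condition for symmetric hyperbolic systems. \emph{Bull. London Math. Soc.} 32 (2000).

\bibitem{MZ} G.~M\'etivier and K.~Zumbrun. Symmetrizers and continuity of stable subspaces for parabolic-hyperbolic boundary value problems. \emph{Discrete Contin. Dyn. Syst.} 11 (2004).

\bibitem{michelson} D.~Michelson. Stability theory of difference approximations for multidimensional initial-boundary value problems. \emph{Math. Comp.} 40 (1983).

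\bibitem{RR} A.~C.~M.~Ran and L.~Rodman. Stability of invariant maximal semidefinite subspaces. I. \emph{Linear Algebra Appl.} 62 (1984).

\bibitem{SN} M.~Sv\"ard and J.~Nordstr\"om. Review of summation-by-parts schemes for initial-boundary-value problems. \emph{J. Comput. Phys.} 268 (2014).

\bibitem{tadmor} E.~Tadmor. The unconditional instability of inflow-dependent boundary conditions in difference approximations to hyperbolic systems. \emph{Math. Comp.} 41 (1983).

\bibitem{thomee} V.~Thom\'ee. Stability of difference schemes in the maximum-norm. \emph{J. Differential Equations} 1 (1965).

\bibitem{trefethen} L.~N.~Trefethen. Instability of difference models for hyperbolic initial boundary value problems. \emph{Comm. Pure Appl. Math.} 37 (1984).

\bibitem{vidyasagar} M.~Vidyasagar. \emph{Control system synthesis: a factorization approach}. MIT Press, 1985.

\bibitem{VS} F.~Vilar and C.-W.~Shu. Development and stability analysis of the inverse Lax-Wendroff boundary treatment for central compact schemes. \emph{ESAIM Math. Model. Numer. Anal.} 49 (2015).

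\bibitem{wu} L.~Wu. The semigroup stability of the difference approximations for initial-boundary value problems. \emph{Math. Comp.} 64 (1995).

\end{thebibliography}
\end{document}
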